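\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\price}{\operatorname{price}}
\newcommand{\eps}{\varepsilon}

\title{Packing Hamilton cycles in randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the densest regular spanning subgraph of a graph has degree $r$, then the graph has at most $r/2$ edge-disjoint Hamilton cycles. We show that a small random perturbation typically makes this bound asymptotically correct. For $n$-vertex graphs of linear minimum degree it is enough to add $O(n)$ random edges, and for arbitrary graphs it is enough to add $O(n\log n)$. The main step is to prove that any regular graph of degree at least $C\log n$, even a disconnected one, has an approximate Hamilton decomposition once $Cn$ random edges are added. All of these orders of magnitude are best possible.
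\end{abstract}

\section{Introduction and Results}

A \emph{Hamilton cycle} in a graph is a cycle through all of its vertices. Most conditions that force one such cycle in fact force many, and a long-studied problem is to determine how many edge-disjoint Hamilton cycles they guarantee. There is a simple upper bound. Write $\reg(G)$ for the largest degree of a regular spanning subgraph of $G$. Since $k$ edge-disjoint Hamilton cycles form a $2k$-regular graph, $G$ contains at most $\reg(G)/2$ of them.

This bound is essentially attained by very dense graphs. Csaba, K\"uhn, Lo, Osthus and Treglown \cite{CKLOT} proved that for large $n$, every $r$-regular graph on $n$ vertices with $r\ge\lfloor n/2\rfloor$ has $\lfloor r/2\rfloor$ edge-disjoint Hamilton cycles. K\"uhn, Lapinskas and Osthus \cite{KLO} conjectured that regular subgraphs are the only obstacle in every graph of minimum degree at least $n/2$. An approximate form of this was proved by Ferber, Krivelevich and Sudakov \cite{FKS}, and a proof for large $n$ has recently appeared in \cite{Dirac}. Below $n/2$ nothing of the kind is true, because the graph may be disconnected.

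The bound is also attained by random graphs. Let $\GG(n,p)$ be the binomial random graph on the vertex set $[n]$. Knox, K\"uhn and Osthus \cite{KKO1} showed that if $p\ge C\log n/n$, then edge-disjoint Hamilton cycles cover all but an $\eps$-fraction of its edges \emph{asymptotically almost surely} (a.a.s.), that is, with probability tending to $1$ as $n\to\infty$. Exact results were later obtained in \cite{KKO2,KS,KO}.

Bohman, Frieze and Martin \cite{BFM} introduced a model lying between these two settings, in which random edges are added to an arbitrary graph. They proved that if $G$ has minimum degree at least $\alpha n$ and $R\in\GG(n,C/n)$, with $C$ large in terms of $\alpha$, then $G\cup R$ is a.a.s.\ Hamiltonian. Sparser graphs $G$ are treated in \cite{HMMMP,MY}. By repeating this result one can find any fixed number of edge-disjoint Hamilton cycles, at the price of increasing $C$. However, such an argument spends linearly many random edges on each cycle, while $\reg(G\cup R)$ may be linear in $n$. As far as we know, the problem of how many edge-disjoint Hamilton cycles a randomly perturbed graph contains has remained open. Our first theorem solves it asymptotically.

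\begin{thm}\label{thm:main}
For all $\alpha,\eps>0$ there is $C$ such that the following holds. Let $G$ be a graph on $[n]$, let $R\in\GG(n,p)$, and suppose that either
\begin{itemize}
\item[(a)] $G$ has minimum degree at least $\alpha n$ and $p\ge C/n$, or
\item[(b)] $p\ge C\log n/n$.
\end{itemize}
Then $G\cup R$ a.a.s.\ has at least $(1-\eps)\reg(G\cup R)/2$ edge-disjoint Hamilton cycles.
\end{thm}

In part (b) there is no assumption on $G$, and the case where $G$ is empty is the setting of \cite{KKO1}. Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:main}, along with examples showing that neither bound on $p$ can be improved by more than a constant factor.

Most of the work goes into our second theorem, which concerns nearly regular graphs. Here linearly many random edges suffice even when the degree is only logarithmic.

\begin{thm}\label{thm:regular}
For each $\eps>0$ there is $C$ such that the following holds. Let $G$ be a graph on $[n]$ with all degrees between $r-2$ and $r$, where $C\log n\le r\le n/2$. If $R\in\GG(n,p)$ with $p\ge C/n$, then $G\cup R$ a.a.s.\ has at least $(1-\eps)r/2$ edge-disjoint Hamilton cycles.
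\end{thm}

Note that the random edges have to be shared among about $r/2$ cycles. When $r$ is linear, an average cycle receives only a bounded number of them. We prove Theorem~\ref{thm:regular} in Section~\ref{sec:regular}, where we also see that the lower bounds on $p$ and $r$ have the correct order.

Both proofs use the rotation technique of P\'osa \cite{Pos}, in the form developed for linear forests by Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser \cite{CDGHMM}. The lemmas we need about it are collected in Section~\ref{sec:rotations}. Throughout, logarithms are natural and $n$ is large. We write $N_G(S)$ for the set of all vertices with a neighbour in $S$, which may intersect $S$. For a function $s$ on vertices we put $s(S)=\sum_{v\in S}s(v)$.

\section{Rotations in Linear Forests}\label{sec:rotations}

In this paper a \emph{linear forest} is a collection of vertex-disjoint paths covering the whole vertex set, where a single vertex counts as a path. We say that a vertex $v$ of a linear forest $F$ holds $2-d_F(v)$ \emph{stubs}, so each path has exactly two stubs. Some stubs may be declared \emph{fixed}, and the others are \emph{free}.

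Suppose $x$ holds a free stub, $y\ne x$ and $xy\notin F$. We can then \emph{move along $xy$}, as follows.
\begin{itemize}
\item If $y$ is an end of a path not containing $x$, we add the edge $xy$. This is a \emph{join}, and it reduces the number of paths by one.
\item Otherwise, we add $xy$ and delete an edge $yz$ of $F$ in such a way that we again have a linear forest. This is a \emph{rotation} with \emph{pivot} $y$. It carries the free stub from $x$ to $z$ and leaves all other stubs in place.
\end{itemize}
In a rotation there is one choice for $z$ if $x$ and $y$ lie on the same path. If they do not, then both neighbours of $y$ are possible choices.

We begin with a version of P\'osa's lemma.

\begin{lem}\label{lem:posa}
Let $\mathcal S$ be a nonempty family of sequences of rotations starting from $F$, closed under taking initial segments. Let $S$ be the set of vertices that hold a free stub at some moment of some sequence in $\mathcal S$. Let $E$ be a set of edges such that no sequence in $\mathcal S$ can be continued by a join along an edge of $E$. Let $S^+$ consist of $S$ and all vertices that can receive a free stub when a sequence in $\mathcal S$ is continued by one rotation along an edge of $E$. Finally, let $U$ be the set of vertices with no $F$-neighbour in $S^+$. Then
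\begin{itemize}
\item[(a)] $E$ has no edge between $S$ and $U\setminus S$, and
\item[(b)] $E$ has no edge inside $U\cap S$.
\end{itemize}
\end{lem}

\begin{proof}
During a sequence in $\mathcal S$, a vertex $y\in U$ keeps its original edges for as long as it has never held a free stub. Indeed, the first change at $y$ would have to be a rotation with pivot $y$, and this would put an $F$-neighbour of $y$ into $S$.

Suppose $xy\in E$ violates (a) or (b). In case (a), where $x\in S$ and $y\in U\setminus S$, consider a moment at which $x$ holds a free stub. In case (b), consider the first moment of some sequence at which one of the two vertices, say $x$, holds a free stub. In both cases $y$ has its original edges at that moment. These do not include $xy$, because $x\in S$ and $y\in U$. So we can move along $xy$. This move is a rotation, and it carries the stub to an $F$-neighbour of $y$, contradicting $y\in U$.
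\end{proof}

In particular, suppose $\mathcal S$ is closed under appending rotations along edges of a graph $H$, and no join along an edge of $H$ is ever possible. Then $S^+=S$ for $E=E(H)$, so
\begin{equation}\label{eq:posa}
N_H(S)\subseteq S\cup N_F(S)\qquad\text{and}\qquad |N_H(S)|\le 3|S|.
\end{equation}
We stress that $F$ need not be a subgraph of $H$.

It was shown in \cite{CDGHMM} that a regular graph of degree $r$ has a linear forest with $O(n/r)$ paths. The idea is to fix stubs a few at a time, so that each time $\Omega(r)$ vertices are lost from the set that the remaining stubs can reach. We need this argument for graphs that are only regular on average over each neighbourhood. Let $0<\eps<1$ and $\sigma\ge1$, and consider a graph $H$, a function $s\colon V(H)\to[0,\infty)$ and numbers $\rho,r>0$ such that, for all vertices $v$,
\begin{equation}\label{eq:balanced}
\eps r/2\le\rho\le r,\qquad d_H(v)\ge\eps r/2,\qquad |d_H(v)-\rho|\le s(v),\qquad s(N_H(v))\le\sigma r.
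\end{equation}
For any set $S$ we have $\sum_{v\in S}s(v)d_H(v)\le\sum_{w\in N_H(S)}s(N_H(w))$. Therefore
\begin{equation}\label{eq:weight}
|N_H(S)|\le3|S|\quad\text{implies}\quad s(S)\le 6\sigma|S|/\eps.
\end{equation}

\begin{lem}\label{lem:reach}
Assume \eqref{eq:balanced}, and let $A=32\sigma/(\eps^2r)$. Let $F$ be a linear forest on $V(H)$ with $j$ free stubs. Suppose no sequence of rotations along edges of $H$ can be continued by a join along an edge of $H$. Let $X$ be the set of vertices that hold a free stub in some forest reachable from $F$ by such rotations. Then $|X|\ge j/A$.
\end{lem}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $B=N_H(X)\setminus X$. By \eqref{eq:posa} we have $B=B_1\cup B_2$, where $B_i$ is the set of vertices in $B$ with exactly $i$ $F$-neighbours in $X$. A vertex of $B$ has the same number of neighbours in $X$ in every reachable forest, since as a pivot it exchanges one such neighbour for another. Write $d_X(y)$ for the number of $H$-neighbours of $y$ in $X$.

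First suppose that $d_X(y)\ge\rho/4$ for some $y\in X\cup B_1$, and let $Y=N_H(y)\cup\{y\}$. Consider a reachable forest; if $y\in X$, consider only those in which $y$ holds a free stub. We claim that every free stub in $Y$ lies on the path containing $y$. For $y\in X$ this holds because no join is possible. For $y\in B_1$, a free stub in $Y$ on another path would either give a join, or allow a rotation to each of two neighbours of $y$, only one of which is in $X$.

So at most two free stubs lie in $Y$. Choose one of these forests with as many free stubs in $Y$ as possible, and fix those stubs. There is at least one of them. By maximality, the remaining free stubs can never enter $Y$, so they reach at most $|X|-\rho/4$ vertices. The induction hypothesis gives $j-2\le A(|X|-\rho/4)$. As $A\rho/4\ge4\sigma/\eps\ge2$, we obtain $j\le A|X|$.

Now suppose that $d_X(y)<\rho/4$ for all $y\in X\cup B_1$. Let $I$ be the set of edges of $F$ inside $X$. Summing the $F$-degrees over $X$ gives
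\[
2|I|+2|B_2|+|B_1|\le2|X|-j.
\]
By Lemma~\ref{lem:posa}(b), every edge of $H$ inside $X$ contains one of the at most $2|I|$ vertices covered by $I$. Hence $2e_H(X)\le\rho|I|$. For $y\in B_2$ we have $d_X(y)\le\rho+s(y)d_X(y)/\rho$: this is clear if $d_X(y)\le\rho$, and otherwise it follows from $d_X(y)\le\rho+s(y)$. Also $\sum_y s(y)d_X(y)=\sum_{x\in X}s(N_H(x))\le\sigma r|X|$. Using \eqref{eq:posa} and \eqref{eq:weight} for the first inequality below, we find
\[
\rho|X|-\frac{6\sigma|X|}{\eps}\le\sum_{x\in X}d_H(x)
\le\rho|I|+\rho|B_2|+\frac{\rho|B_1|}4+\frac{2\sigma|X|}{\eps}
\le\rho|X|-\frac{\rho j}2+\frac{2\sigma|X|}{\eps}.
\]
Thus $j\le16\sigma|X|/(\eps\rho)\le A|X|$.
\end{proof}

Call a pair $ab$ a \emph{booster} for $F$ if $ab\notin F$ and $F+ab$ is a linear forest or a Hamilton cycle. To create boosters we move two stubs in turn. These might end up on the same path, but a third stub deals with this problem. By a \emph{search} from a forest we mean a set of vertices, said to be \emph{found}, together with, for each of them, a sequence of rotations after which it holds a free stub.

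\begin{lem}\label{lem:three}
Let $F$ have $m$ paths. Make a search from $F$ with no stubs fixed. For each vertex $a$ found, fix the stub at $a$ and make a search from the resulting forest. If $m\ge2$, then for each vertex $b$ found in this second search, also fix the stub at $b$ and make a third search.

Suppose all these searches find at least $N$ vertices. Then for each $a$ there are at least $N$ vertices $a'$, each found in a second or third search, such that $aa'$ is a booster for one of the resulting forests.
\end{lem}

\begin{proof}
If $m=1$ then each $b$ will do. Let $m\ge2$. If for some $b$ all the vertices $c$ found in the third search end up on a different path from $a$, we take these vertices $c$. Otherwise, for every $b$ there is a $c$ whose stub ends up on the same path as the stub of $a$. A path has only two stubs, so in that forest $b$ is on a different path from $a$, and we take the vertices $b$.
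\end{proof}

Note that each search in Lemma~\ref{lem:three} has at least $m$ free stubs. The boosters themselves will be supplied by the following standard form of sprinkling.

\begin{lem}\label{lem:sprinkle}
Fix $K,\beta>0$. Consider a process with at most $Kn$ steps. In each step it reads independent uniformly random pairs of vertices until it meets one from a set of at least $\beta\binom n2$ pairs, where this set is determined by the past. If $p\ge6K/(\beta n)$, then the process can be coupled with $R\in\GG(n,p)$ so that a.a.s.\ all the pairs it reads are edges of $R$.
\end{lem}

\begin{proof}
The number of pairs read is dominated by a sum of $\lfloor Kn\rfloor$ independent geometric variables of mean $1/\beta$, so it is a.a.s.\ at most $2Kn/\beta$. Given their number, the distinct pairs among the first $\lfloor 2Kn/\beta\rfloor$ terms of a random sequence of pairs form a uniformly random graph. It remains to note that $R$ a.a.s.\ has at least $pn^2/3\ge2Kn/\beta$ edges.
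\end{proof}

\section{Hamilton Cycles in Nearly Regular Graphs}\label{sec:regular}

To see that Theorem~\ref{thm:regular} is tight, let $G$ be a disjoint union of $N=n/(r+1)\ge2$ cliques of order $r+1$. Each Hamilton cycle of $G\cup R$ uses at least $N$ random edges, so $\Omega(r)$ edge-disjoint Hamilton cycles need $\Omega(n)$ random edges. Next, suppose $p=C/n$ and $r+1\le(\log n)/(2C)$. Contracting the cliques yields a binomial random graph on $N$ vertices with edge probability at most $(\log n)/(2N)$. This is a.a.s.\ disconnected, so $G\cup R$ does not have even one Hamilton cycle.

In the proof we build the cycles one at a time, starting each from the empty forest and repeatedly reducing the number of paths. Suppose $m$ paths remain. By Lemma~\ref{lem:reach}, rotations inside $G$ can carry a stub to any of about $mr$ vertices. Each further rotation along a random edge doubles the number of possibilities, so we can create quadratically many boosters using about $\log(n/(mr))$ random edges. Summed over $m$, this comes to $O(n/r)$ random edges for each cycle, which is what we can afford.

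The difficulty is local. Some small part of $G$ might run out of random edges, or become too irregular for Lemma~\ref{lem:reach}. To prevent this we give each vertex a price that grows exponentially with the use of random edges near it, and we only use random edges at cheap vertices. Exponential prices are a familiar tool in online load balancing; see for example \cite{AAFPW}.

We may assume $\eps\le1/2$. Set
\[
\eta=\eps/10^5,\qquad \delta=\eps^2\eta/10^5,
\]
and choose a constant $\lambda$ so large that
\[
\sigma^*:=50\cdot2^{1/\delta}\sqrt\lambda\le\eta^2\lambda/10.
\]
Let $C=2\lambda$ and $q=\lambda/n$. Then $\log n\le\delta r$, and we may assume that $R$ contains $R_1\cup R_2$, where $R_1,R_2\in\GG(n,q)$ are independent. We use $R_1$ for rotations and $R_2$ for boosters. Define
\[
s_0(v)=2+|d_{R_1}(v)-\lambda|+|d_{R_1\cap G}(v)-qr|.
\]

\begin{lem}\label{lem:random}
The graph $R_1$ a.a.s.\ has the following properties.
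\begin{itemize}
\item[(a)] Every set $S$ of at most $n/1000$ vertices spans at most $\lambda|S|/100$ edges.
\item[(b)] There are at least $\eta^2\lambda n/2$ edges between any two disjoint sets of size at least $\eta n$.
\item[(c)] We have $d_{R_1\cap G}(v)\le\eps r/4$ for all $v$.
\item[(d)] We have $s_0(N_G(w))\le25\sqrt\lambda\,r$ for all $w$.
\end{itemize}
\end{lem}

\begin{proof}
The probability that (a) fails is at most
$\sum_{1\le k\le n/1000}\bigl((en/k)(50ek/n)^{\lambda/100}\bigr)^k=o(1)$.
By the Chernoff bound, (b) fails with probability at most $4^ne^{-\eta^2\lambda n/8}=o(1)$. Part (c) fails with probability at most $n(4eq/\eps)^{\eps r/4}=o(1)$.

For (d), fix $w$, a graph $J\in\{K_n,G\}$ and signs $\xi_v\in\{-1,1\}$ for $v\in N_G(w)$. The sum $\sum_v\xi_v(d_{R_1\cap J}(v)-qd_J(v))$ is a combination of at most $rn$ independent centred edge indicators, with coefficients in $[-2,2]$. Its variance is at most $4\lambda r$, so by Bernstein's inequality it exceeds $10\sqrt\lambda\,r$ with probability at most $e^{-4r}$. There are at most $2n2^r$ choices, so a.a.s.\ this never happens. Since $qd_{K_n}(v)$ and $qd_G(v)$ are within $1$ of $\lambda$ and $qr$ respectively, we get $s_0(N_G(w))\le(4+20\sqrt\lambda)r$.
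\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Fix an outcome of $R_1$ as in Lemma~\ref{lem:random}. We construct $\lceil(1-\eps)r/2\rceil$ Hamilton cycles. Whenever we add to the current forest an edge of $R_1$ or a booster, we \emph{charge} both of its endpoints. Let $s(v)$ be $s_0(v)$ plus the number of charges made to $v$ so far.

Divide the construction into \emph{phases}, each producing $\lfloor\delta r\rfloor$ cycles (the last may produce fewer). There are at most $1/\delta$ phases. Let $\sigma=50\sqrt\lambda$ in the first phase, and double $\sigma$ at the start of each later phase, so that always $\sigma\le\sigma^*$. We will maintain the inequality
\begin{equation}\label{eq:invariant}
s(N_G(w))\le\sigma r\qquad\text{for all }w.
\end{equation}
By Lemma~\ref{lem:random}(d) and the doubling of $\sigma$, each phase then begins with $s(N_G(w))\le\sigma r/2$.

Suppose $i$ cycles are finished and another is required, so $2i\le(1-\eps)r$. Let $H$ be obtained from $G$ by deleting the edges of $R_1$ and of the finished cycles, and let $\rho=r-qr-2i$. Every edge of a finished cycle that is not in $G\setminus R_1$ has been charged. Hence $|d_H(v)-\rho|\le s(v)$, and Lemma~\ref{lem:random}(c) gives $d_H(v)\ge\eps r/2$. So \eqref{eq:invariant} implies \eqref{eq:balanced}. Put $A=32\sigma/(\eps^2r)$, as in Lemma~\ref{lem:reach}.

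Call an edge of $R_1$ \emph{available} if it is not in a finished cycle. Each vertex $v$ is in at least $\lambda-s(v)$ available edges. Summing \eqref{eq:invariant} over $w$ shows that
\begin{equation}\label{eq:total}
s([n])\le\sigma rn/(r-2)\le2\sigma n.
\end{equation}
So at most $\sigma n<\eta^2\lambda n/2$ edges of $R_1$ are unavailable. By Lemma~\ref{lem:random}(b), there is an available edge between any two disjoint sets of size at least $\eta n$.

\medskip\noindent\textbf{Prices and routes.}
Let $\ell(w)$ be the number of charges made to vertices of $N_G(w)$ during the current phase, and define
\[
\theta=\frac{\eps^2\eta}{4000\sigma},\qquad
\Phi=\sum_{w}(1+\theta)^{\ell(w)},\qquad
\price(v)=\sum_{w\in N_G(v)}(1+\theta)^{\ell(w)}.
\]
Thus a charge to $v$ increases $\Phi$ by $\theta\cdot\price(v)$. For $0\le x<n$ let $\pi(x)$ be the $(\lfloor x\rfloor+1)$th largest price, and let $\pi(x)=0$ for $x\ge n$. The function $\pi$ is non-increasing and its integral is $\sum_v\price(v)\le r\Phi$. Consequently
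\begin{equation}\label{eq:quantile}
\sum_{m\ge1}\pi(mx)\le r\Phi/x\qquad\text{for all }x>0.
\end{equation}

We now describe one \emph{step}, which turns the current forest into a forest with fewer paths or into a Hamilton cycle. Prices are evaluated at the start of the step. Let $m$ be the number of paths, let $n_k=2^km/A$, and let $k^*\ge0$ be minimal with $n_{k^*}>n/20000$. Call a vertex \emph{$k$-cheap} if its price is at most $\pi(\eta n_k)$. At most $\eta n_k$ vertices fail to be $k$-cheap.

A \emph{route} is a sequence of rotations, possibly followed by a join, of the following kind. For each $k\in\{0,\dots,k^*\}$ it may contain one \emph{level-$k$ move}, along an available edge whose endpoints are both $k$-cheap. These moves occur in increasing order of level, and all other moves are along edges of $H$.

\begin{claim}
Let $F$ be a linear forest with at least $m$ free stubs, such that no route from $F$ ends with a join. Then at least $(1/2-4\eta)n$ vertices are $0$-cheap and hold a free stub at the end of some route from $F$.
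\end{claim}

To prove the claim, let $X_k$ be the set of vertices that hold a free stub at the end of some route using only levels less than $k$. This family of routes is closed under taking initial segments and under appending rotations along edges of $H$. So \eqref{eq:posa} and \eqref{eq:weight} give $s(X_k)\le6\sigma|X_k|/\eps\le\lambda|X_k|/8$. In particular, at most a quarter of the vertices $v\in X_k$ have $s(v)\ge\lambda/2$.

We show by induction that $|X_k|\ge n_k$ for $k\le k^*$. For $k=0$ this is Lemma~\ref{lem:reach}. Suppose it holds for some $k<k^*$. Since $X_k\subseteq X_{k+1}$, we may assume $|X_k|<2n_k\le n/10000$. Let $X'$ be the set of $k$-cheap vertices $v\in X_k$ with $s(v)<\lambda/2$, so that $|X'|\ge|X_k|/2$. Let $Y$ be the neighbourhood of $X'$ in the graph of available edges. Then $X'\cup Y$ spans at least $\lambda|X'|/4\ge\lambda|X_k|/8$ edges of $R_1$, and Lemma~\ref{lem:random}(a) forces $|X'\cup Y|>10|X_k|$. Therefore $Y$ has at least $8|X_k|$ vertices that are $k$-cheap. Apply Lemma~\ref{lem:posa}(a), with $E$ the set of available edges between $k$-cheap vertices. It shows that these vertices all lie in $X_{k+1}\cup N_F(X_{k+1})$. Hence $|X_{k+1}|\ge8|X_k|/3\ge n_{k+1}$, completing the induction.

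Now apply Lemma~\ref{lem:posa} in the same way with $k=k^*$, so that $S=X_{k^*}$ and $S^+\subseteq X_{k^*+1}$. The set $S$ contains at least $(1-\eta)n_{k^*}\ge\eta n$ vertices that are $k^*$-cheap. By part (a) of that lemma, no available edge goes from these to a $k^*$-cheap vertex of $U\setminus S$. So $U\setminus S$ has fewer than $\eta n$ such vertices. By part (b), the $k^*$-cheap vertices of $U\cap S$ span no available edge, so there are fewer than $2\eta n+2$ of them. At most $\eta n_{k^*}\le\eta n$ vertices are not $k^*$-cheap, and therefore $|U|\le5\eta n$. Every vertex outside $U$ has an $F$-neighbour in $S^+$, so $|X_{k^*+1}|\ge(1-5\eta)n/2$. Discarding the at most $\eta n_0\le\eta n$ vertices that are not $0$-cheap proves the claim.

\medskip\noindent\textbf{Making a step.}
We attempt the searches of Lemma~\ref{lem:three}, using routes to find $0$-cheap vertices. If from one of the forests involved there is a route ending with a join, then we reduce the number of paths by following at most three routes, and the step is over.

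Otherwise, the claim applies to every search. We obtain at least $(1/2-4\eta)n$ vertices $a$, each with at least $(1/2-4\eta)n$ partners $a'$, such that $a$ and $a'$ are $0$-cheap and $aa'$ is a booster after at most three routes. Each vertex is in at most $(1-\eps)r\le(1-\eps)n/2$ edges of the finished cycles. So at least
\[
\frac12\cdot\frac n3\cdot\frac{\eps n}4\ge\frac\eps{12}\binom n2
\]
of these boosters are not in a finished cycle. We read random pairs until we meet one of them, follow the corresponding routes, and add it. In either case the new forest or cycle is edge-disjoint from the finished cycles.

\medskip\noindent\textbf{The cost of a phase.}
It remains to verify \eqref{eq:invariant}. Count the two charges for a booster as having level $0$. Then a step makes at most $8$ charges of each level $k$, all to $k$-cheap vertices. Process these charges in increasing order of level. Fewer than $8(k+1)$ of them precede a given charge of level $k$, so at that point prices have risen by a factor of at most $(1+\theta)^{8(k+1)}\le(3/2)^{k+1}$. Hence the step increases $\Phi$ by at most
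\[
12\theta\sum_{k\ge0}(3/2)^k\,\pi(\eta2^km/A).
\]

Consider the moment just after some step, and assume that \eqref{eq:invariant} held before this step and before all earlier ones. Let $\Phi'$ and $\pi'$ be the current values of $\Phi$ and $\pi$, and let $\Phi_0$ be the value of $\Phi$ when work on the current cycle began. Prices never fall within a phase, and each value of $m$ occurs in at most one step for each cycle. So \eqref{eq:quantile} gives
\[
\Phi'-\Phi_0\le12\theta\sum_{k\ge0}(3/2)^k\sum_{m\ge1}\pi'(\eta2^km/A)
\le\frac{48\theta Ar}{\eta}\,\Phi'=\frac{1536\,\theta\sigma}{\eps^2\eta}\,\Phi'\le\frac{\Phi'}2 .
\]
That is, $\Phi$ at most doubles during the construction of each cycle. Since $\Phi=n$ at the start of a phase, we have $\Phi'\le n2^{\delta r}\le e^{2\delta r}$. It follows that for every $w$,
\[
\ell(w)\le\frac{2\delta r}{\log(1+\theta)}\le\frac{4\delta r}\theta\le\frac{\sigma r}2 .
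\]
Thus \eqref{eq:invariant} still holds, and the construction can continue to the end.

By \eqref{eq:total}, we use at most $\sigma^*n$ boosters altogether. Since $72\sigma^*/\eps\le\lambda$, Lemma~\ref{lem:sprinkle} allows us to assume that a.a.s.\ they all belong to $R_2$. So our cycles a.a.s.\ lie in $G\cup R$.
\end{proof}

\section{Asymptotically Optimal Packings}\label{sec:general}

We start with the tightness of Theorem~\ref{thm:main}. If $G$ consists of two disjoint cliques of order $n/2$, then $\reg(G\cup R)\ge n/2-1$, while every Hamilton cycle uses at least two random edges. So $p$ must have order at least $1/n$ in part (a). If $G$ is a disjoint union of triangles and $p\le(\log n)/(4n)$, then $\reg(G\cup R)\ge2$, but $G\cup R$ is a.a.s.\ disconnected. So the logarithm in part (b) is necessary.

Our plan is to find a nearly regular subgraph using most of the random edges, and to apply Theorem~\ref{thm:regular} using the rest. In case (a) the degree of this subgraph may be too small for that theorem. In this situation the large minimum degree of $G$ provides all the rotations we need, and there is no need for prices.

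\begin{lem}\label{lem:small}
For all $\alpha>0$ and $0<\eps<1$ there is $C$ such that the following holds. Let $G$ and $H$ be graphs on $[n]$. Suppose $G$ has minimum degree at least $\alpha n$, and all degrees of $H$ are between $r-2$ and $r$, for an integer $r$ with $2/\eps\le r\le\log^2n$. If $R\in\GG(n,p)$ with $p\ge C/n$, then $G\cup H\cup R$ a.a.s.\ has at least $(1-\eps)r/2$ edge-disjoint Hamilton cycles.
\end{lem}

\begin{proof}
Let $t=\lceil(1-\eps)r/2\rceil$. We first find edge-disjoint linear forests $F_0,\dots,F_{t-1}$ in $H$ with $O(n)$ paths in total. Along the way we define graphs $H=H_0\supseteq\dots\supseteq H_t$, where $H_i$ has maximum degree at most $r-2i$.

Given $H_i$ with $i<t$, let $\rho=r-2i\ge\eps r$. Embed $H_i$ as an induced subgraph of a $\rho$-regular graph $H^+$. Choose a linear forest $F^+$ in $H^+$ with as few paths as possible and, subject to this, with as few stubs in $[n]$ as possible. Let $j$ be the number of stubs in $[n]$, and fix all the other stubs. By the choice of $F^+$, rotations in $H^+$ can neither lead to a join nor carry a free stub out of $[n]$. Lemma~\ref{lem:reach}, with $s=0$ and $\sigma=1$, now gives $j\le32n/(\eps^2r)$.

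Let $F_i$ be the restriction of $F^+$ to $[n]$. The degree of a vertex in $H_i\setminus F_i$ exceeds $\rho-2$ by at most the number of stubs it holds in $F^+$. So we can obtain $H_{i+1}$ by deleting at most $j$ further edges. Altogether,
\[
\sum_{i<t}e(F_i)\ge\frac{(r-2)n}2-\frac{(r-2t)n}2-\frac{32n}{\eps^2}\ge tn-\frac{33n}{\eps^2},
\]
which means that the forests have at most $33n/\eps^2$ paths in total.

Now we turn the forests into Hamilton cycles, one after another. Let $G'$ be obtained from $G$ by deleting the edges of all the current forests and cycles except the one we are working on. Then $G'$ has minimum degree at least $\alpha n-2t\ge\alpha n/2$. If rotations along edges of $G'$ lead to a join along an edge of $G'$, we make that join. Otherwise, by \eqref{eq:posa}, each search in Lemma~\ref{lem:three} can find at least $\alpha n/6$ vertices using such rotations. After discarding pairs used by the other forests and cycles, we are left with at least $(\alpha n/6)(\alpha n/6-2t)/2\ge(\alpha^2/50)\binom n2$ boosters. We read random pairs until we meet one, and use it. There are at most $33n/\eps^2$ such steps, so Lemma~\ref{lem:sprinkle} completes the proof.
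\end{proof}

We also need to know that setting aside a small fraction of the random edges has little effect on the densest nearly regular subgraph. Write $e_J(A,B)$ for the number of ordered pairs $(a,b)\in A\times B$ such that $ab$ is an edge of $J$. For a graph $J$ on $[n]$, define
\[
\reg^*(J)=\min\left\{\frac{e_J(A,B)}{|A|+|B|-n}\;:\;A,B\subseteq[n],\ |A|+|B|>n\right\}.
\]

\begin{lem}\label{lem:factor}
We have $\reg(J)\le\reg^*(J)$. Moreover, for each integer $\rho$ with $1\le\rho\le\reg^*(J)$, the graph $J$ has a spanning subgraph with all degrees between $\rho-1$ and $\rho+1$.
\end{lem}

\begin{proof}
In a $D$-regular graph on $[n]$ we have $e(A,B)\ge D|A|-D(n-|B|)$, which proves the first statement.

For the second, the max-flow min-cut theorem gives a $\rho$-regular spanning subgraph of the bipartite double cover of $J$. It uses each edge of $J$ zero, one or two times, and the edges used exactly once form a graph with even degrees. Keep all edges used twice, together with every second edge of an Euler tour of each component of this graph. Every vertex then has degree $\rho$, except that the starting vertex of a tour may have degree $\rho\pm1$.
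\end{proof}

\begin{lem}\label{lem:compare}
Let $\alpha>0$ and $0<\gamma\le1/10$, and suppose that (a) or (b) of Theorem~\ref{thm:main} holds, with $C$ large in terms of $\alpha$ and $\gamma$. Let $R_1\in\GG(n,(1-\gamma)p)$ be coupled with $R$ so that $R_1\subseteq R$. Then a.a.s.
\[
\reg^*(G\cup R_1)\ge pn/4\qquad\text{and}\qquad\reg^*(G\cup R)\le(1+4\gamma)\reg^*(G\cup R_1).
\]
\end{lem}

\begin{proof}
Consider sets $A,B$ with $|A|+|B|>n$. By symmetry we may assume $a:=|A|\le|B|$. Note that $|A|+|B|-n\le a$ and $n-|B|<a$. It suffices to show that a.a.s., for all such pairs,
\begin{equation}\label{eq:compare}
e_{G\cup R_1}(A,B)\ge pan/4\qquad\text{and}\qquad e_{R\setminus R_1}(A,B)\le4\gamma\,e_{G\cup R_1}(A,B).
\end{equation}
Let $M=|A||B|-|A\cap B|\ge an/3$. Each of $e_R(A,B)$ and $e_{R_1}(A,B)$ is a sum of independent variables with values in $[0,2]$. By the Chernoff bound, with probability at least $1-4e^{-\gamma^2pan/36}$ we have
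\[
e_R(A,B)\le(1+\gamma)pM\qquad\text{and}\qquad e_{R_1}(A,B)\ge(1-\gamma)^2pM\ge3pM/4,
\]
and these inequalities imply \eqref{eq:compare}. There are at most $n^{2a}$ pairs with a given value of $a$, so in case (b) the union bound finishes the proof.

In case (a) we may therefore assume $p=O(\log n/n)$. The pairs with $a\ge\alpha n/2$ are handled by the same estimate and a union bound over $4^n$ pairs. If $a<\alpha n/2$, then $e_G(A,B)\ge a(\alpha n-a)\ge a\alpha n/2$. On the other hand, $R$ a.a.s.\ has maximum degree at most $\log^2n$, so $e_R(A,B)\le a\log^2n$. Again \eqref{eq:compare} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps\le1/2$. Let $\gamma=\eps/5$, and write $R=R_1\cup R_2$, where $R_1\in\GG(n,(1-\gamma)p)$ and $R_2\in\GG(n,p_2)$ are independent and $p_2\ge\gamma p$. Expose $R_1$, and let
\[
r=\min\bigl\{\lfloor\reg^*(G\cup R_1)\rfloor+1,\ \lfloor n/2\rfloor\bigr\}.
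\]
By Lemma~\ref{lem:compare}, a.a.s.\ $r\ge pn/4$. By Lemma~\ref{lem:factor}, the graph $G\cup R_1$ then has a spanning subgraph $H$ with all degrees between $r-2$ and $r$.

Let $C'$ be the constant given by Theorem~\ref{thm:regular} for $\gamma$. If $r\ge C'\log n$, we apply that theorem to $H$ and $R_2$. For large $C$ this covers case (b). If $r<C'\log n$, then we are in case (a) and $r\ge C/4\ge2/\gamma$, so we can apply Lemma~\ref{lem:small} to $G$, $H$ and $R_2$. Either way, $G\cup R$ a.a.s.\ has at least $(1-\gamma)r/2$ edge-disjoint Hamilton cycles.

Finally, let $D=\reg(G\cup R)$. If $D\ge\lfloor n/2\rfloor$, then the theorem of \cite{CKLOT} quoted in the introduction gives $\lfloor D/2\rfloor\ge(1-\eps)D/2$ edge-disjoint Hamilton cycles. Otherwise, Lemmas~\ref{lem:factor} and~\ref{lem:compare} show that a.a.s.\ $r\ge D/(1+4\gamma)$, and so $(1-\gamma)r/2\ge(1-\eps)D/2$.
\end{proof}

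\section{Concluding Remarks}

We have found the asymptotic number of edge-disjoint Hamilton cycles in a randomly perturbed graph, using an amount of randomness that is optimal up to a constant factor. Several questions remain.

First, our results are not exact. Can $(1-\eps)r/2$ be replaced by $\lfloor r/2\rfloor$ in Theorem~\ref{thm:regular}, when $G$ is $r$-regular? This would imply that after deleting $O(n)$ edges, $G$ decomposes into $\lfloor r/2\rfloor$ linear forests, a statement closely related to the linear arboricity conjecture (see \cite{CDGHMM}). Our proof allows the irregularity $\sigma$ to double in every phase, so it gives a poor dependence of $C$ on $\eps$.

Second, for $r=o(\log n)$, disjoint cliques show that an edge probability of order $\log n/(rn)$ is necessary in Theorem~\ref{thm:regular}. We expect that this order is also sufficient. Finally, it would be interesting to prove analogous results for digraphs, where rotations are not available in the form used here.

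\end{document}
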